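\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal radius for Voros symbols as cluster coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Allegretti identified the Borel sums of Voros symbols with Fock-Goncharov coordinates for $\hbar$ in a half disk of unspecified radius. We prove that the radius can be taken to be $ch/\sqrt n$, where $n$ is the number of coordinates, $h$ is the smallest imaginary part of the corresponding periods, and $c$ is an absolute constant. This is optimal up to the value of~$c$. For polynomial potentials, the optimal radius has order $h\sqrt{(\log n)/n}$. When $h\to0$ while the periods stay bounded and the zeros stay apart, the radius is asymptotically at least $h/\log4$ on every surface, and the constant $\log 4$ is optimal.
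\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Voros symbols and Fock-Goncharov coordinates}

Exact WKB analysis, initiated by Voros~\cite{Voros}, attaches to a Schr\"odinger equation certain divergent series called Voros symbols. Iwaki and Nakanishi~\cite{IN} found that their Borel sums undergo cluster transformations. Allegretti~\cite{A19} explained this by identifying the Borel sums with the coordinates of Fock and Goncharov~\cite{FG}, in line with the picture of Gaiotto, Moore, and Neitzke~\cite{GMN}. The identification holds when $\hbar$ is small enough. In this paper we determine how small it has to be.

Throughout, $\phi$ is a \emph{complete saddle-free GMN differential} on a compact Riemann surface~$S$. Thus $\phi$ is a meromorphic quadratic differential with at least one zero and one pole, its zeros are simple, its poles are not simple, and no horizontal trajectory has both ends at zeros. Let $S^*$ be the complement of the poles, and realize its universal cover $\mathcal U\subseteq\mathbb C$ as a disk or the plane. Writing $\phi=Q(z)dz^{\otimes2}$ on~$\mathcal U$, we consider the equation
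\begin{equation}\label{eqn:schrodinger}
\hbar^2y''(z)=Q(z)y(z).
\end{equation}
Ratios of its solutions are the charts of the projective structure $\mathcal P(\hbar)=\mathcal P+\phi/\hbar^2$, where $\mathcal P$ is the uniformizing structure of~$S^*$. We call $\phi$ \emph{polynomial} if $S^*=\mathbb C$.

The trajectories that leave the zeros cut $S^*$ into horizontal strips and half planes. The strips correspond to the arcs of the WKB triangulation. The strip of an arc $j$ has one zero on each boundary line. Let $Z_j$ be twice the integral of $\sqrt\phi$ along the segment joining them, with $\Im Z_j>0$, so that the strip has height $\frac12\Im Z_j$. The \emph{Voros symbol} $e^{V_j}$ is defined by integrating the WKB form around this segment:
\[
V_j=\oint S_{\mathrm{odd}}\,dz=-\frac{Z_j}{\hbar}+\sum_{k\geq1}v_{j,k}\hbar^{2k-1}.
\]

The monodromy of $\mathcal P(\hbar)$ is a framed local system~\cite{AB}. At the double poles we take the framing dictated by the signed WKB triangulation. If the solutions $y_1,\dots,y_4$ span the framing lines at the vertices of the quadrilateral around~$j$, in counterclockwise order starting from an end of~$j$, we put
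\[
Y_j=\frac{\Wr(y_1,y_2)\Wr(y_3,y_4)}{\Wr(y_2,y_3)\Wr(y_1,y_4)},
\]
where $\Wr(f,g)=fg'-f'g$. We say that $Y_j$ is \emph{well defined} if these four Wronskians are nonzero. The $Y_j$ are the Fock-Goncharov coordinates. (For the inner edge $j$ of a self-folded triangle with loop~$j'$, the paper~\cite{A19} uses $Y_jY_{j'}$ and $V_j+V_{j'}$ instead. This does not affect the next statement.) Let $\mathbb H(\varepsilon)=\{\hbar:|\hbar|<\varepsilon,\ \Re\hbar>0\}$.

\begin{theorem}[\cite{A19}, Theorem~1.3]\label{thm:allegretti}
For some $\varepsilon>0$, the following hold.
\begin{enumerate}
\item Every coordinate $Y_j$ is well defined throughout $\mathbb H(\varepsilon)$.
\item The holomorphic function $Y_j:\mathbb H(\varepsilon)\to\mathbb C^*$ is the Borel sum of $e^{V_j}$.
\end{enumerate}
\end{theorem}

The Laplace integral defining a Borel sum converges on a disk tangent to the imaginary axis. On the rest of $\mathbb H(\varepsilon)$, the Borel sum is understood as its analytic continuation. We write $\varepsilon(\phi)\in(0,\infty]$ for the largest radius for which Theorem~\ref{thm:allegretti} holds.

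This radius matters in applications. The Riemann-Hilbert problems of Bridgeland~\cite{Bridgeland} concern functions on entire half planes. The solutions constructed in~\cite{A21} are built from the~$Y_j$, which are known to be meromorphic there, and one may ask whether they have zeros or poles at all. Likewise, Theorem~1.1 of~\cite{A21} sends a stability condition into the cluster torus of its chamber, but only after a rescaling of unspecified size.

\subsection{The main theorem}

Let $n\geq1$ be the number of arcs, and put
\[
h=h(\phi)=\min_j\Im Z_j.
\]
The letters $c$ and $C$ denote positive absolute constants. In particular, they do not depend on the surface.

\begin{theorem}\label{thm:main}
Theorem~\ref{thm:allegretti} holds with
\[
\varepsilon=\frac{ch}{\sqrt n}.
\]
Moreover, for a suitable branch of the logarithm and all $\hbar\in\mathbb H(\varepsilon)$ and $K\geq1$,
\begin{equation}\label{eqn:gevrey}
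\Bigl|\log Y_j(\hbar)+\frac{Z_j}{\hbar}-\sum_{1\leq k<K}v_{j,k}\hbar^{2k-1}\Bigr|\leq n\Bigl(\frac{CK|\hbar|}{h}\Bigr)^{2K-1}.
\end{equation}
If $\phi$ is polynomial, both statements hold with $n/\log(n+1)$ in place of~$n$.
\end{theorem}

The real parts of the periods do not enter the bounds. The theorem is therefore uniform over all chambers, even where the Riemann surface degenerates. Taking $\hbar=1$, we see that the monodromy of $\mathcal P+\phi$ lies in the cluster torus of the WKB triangulation as soon as $h\geq C\sqrt n$. The case $K=1$ of~\eqref{eqn:gevrey} is a uniform version of the asymptotic property in \cite[Theorem~1.5]{A19}.

Neither radius in Theorem~\ref{thm:main} can be improved by more than a constant factor.

\begin{theorem}\label{thm:optimal}
For all large $n$, the infimum of $\varepsilon(\phi)/h(\phi)$ over differentials with at most $n$ arcs lies between $c/\sqrt n$ and $C/\sqrt n$. The infimum over polynomial differentials with at most $n$ arcs lies between $c\sqrt{(\log n)/n}$ and $C\sqrt{(\log n)/n}$.
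\end{theorem}

Thus $\varepsilon(\phi)$ can be finite, and it is not bounded below by any absolute multiple of~$h$. The examples can be chosen so that some $Y_j$ has an actual zero or pole (Remark~\ref{rem:poles}). We do not compute the best values of $c$ and $C$, or the infimum for each individual marked bordered surface.

\subsection{The boundary of a chamber}

The loss of $\sqrt n$ disappears when $h$ is small compared with the other lengths in the problem. Let $\ell$ be the length of the shortest saddle connection in any direction, measured in the metric~$|\phi|^{1/2}$.

\begin{theorem}\label{thm:log4}
Theorem~\ref{thm:allegretti} holds for every $\varepsilon$ such that
\[
\Im Z_j\geq\varepsilon\log4+C\,\frac{\varepsilon^2|Z_j|}{\ell^2}\qquad\text{for all arcs $j$.}
\]
In particular, $\varepsilon(\phi)\geq(1-o(1))\,h/\log4$ as $h\max_j|Z_j|/\ell^2\to0$.
\end{theorem}

\begin{theorem}\label{thm:log4optimal}
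Theorem~\ref{thm:log4} becomes false if $\log4$ is replaced by a smaller number, however large $C$ is. It also becomes false if $C$ is replaced by a sufficiently small positive constant, however much $\log4$ is increased.
\end{theorem}

\subsection{Relation to other work}

Theorem~\ref{thm:allegretti} was deduced from unpublished summability results of Koike and Sch\"afke. Summability theorems for WKB solutions have since been proved by Nemes~\cite{Nemes} and Nikolaev~\cite{N23,N24}. To our knowledge, no bound for $\varepsilon(\phi)$ in terms of the periods was previously available. Our proof does not use these theorems.

We express $Y_j$ through the Jost functions of Schr\"odinger operators on trajectories, as in Voros~\cite{Voros} and in the calculation of \cite[Section~7.2]{A19}. The potentials of these operators are controlled by the Kraus-Nehari inequality, an idea we take from Dumas~\cite{Dumas}. The zeros of a Jost function are bounded in terms of the $L^1$ norm of the potential by Abramov, Aslanyan, and Davies~\cite{AAD}. That bound is too weak here, and we use instead the cancellation in the integral of the potential. This is measured with Delaunay edges, a tool brought to flat surfaces by Masur and Smillie~\cite{MS}. Our local estimates are variants of the Liouville-Green method~\cite{Olver}. The number~$4$ arises from an argument with nested disks, like the one behind Worpitzky's theorem on continued fractions~\cite{Wall}.

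\subsection{Organization}

Section~\ref{sec:background} reduces the problem to locating the zeros of Jost functions. In Section~\ref{sec:trajectory}, we estimate these functions using the geometry of a single strip. Section~\ref{sec:connection} gives connection formulas for a trajectory that passes close to zeros of~$\phi$. In Section~\ref{sec:combs}, we construct the extremal examples. The theorems above are proved in Section~\ref{sec:proofs}.

\section{Background on WKB analysis}\label{sec:background}

\subsection{The flat metric}

Constants in $O(\cdot)$ and $\asymp$ are absolute unless we say otherwise. Equation~\eqref{eqn:schrodinger} is unchanged by $(\phi,\hbar)\mapsto(t^2\phi,t\hbar)$, so we may rescale lengths.

The metric $|Q|^{1/2}|dz|$ on $\mathcal U$ is complete, and it is flat apart from cone points of angle $3\pi$ at the zeros. Hence it is CAT(0)~\cite{BH}. In particular, geodesics are unique. If a complete geodesic is parametrized by arclength~$x$, and a point $a$ lies at distance $s$ from it with nearest point~$x_a$, then
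\begin{equation}\label{eqn:cat0}
\dist(x,a)^2\geq s^2+(x-x_a)^2.
\end{equation}
We write $d$ for the distance to the set of zeros. The ball of radius $d(p)$ about a point $p\in\mathcal U$ is a Euclidean disk.

In a flat coordinate $w=\int\sqrt Q\,dz$, the function $\psi=Q^{1/4}y$ satisfies
\begin{equation}\label{eqn:flat}
\psi''=(\hbar^{-2}+q)\psi,\qquad q=-\tfrac12\{z,w\},
\end{equation}
where $\{z,w\}$ is the Schwarzian derivative. If $w$ is centered at a zero, then one turn around that zero multiplies $Q^{1/4}$ by~$i$, so
\begin{equation}\label{eqn:turn}
\psi(e^{3\pi i}w)=i\psi(w).
\end{equation}

The Kraus-Nehari inequality~\cite{Nehari} says that the Schwarzian of a univalent function on a disk of radius $r$ has modulus at most $6/r^2$ at the center. Applying it to $z(w)$ and using Cauchy's estimate, we get
\begin{equation}\label{eqn:nehari}
|q|\leq3d^{-2},\qquad|q'|\leq Cd^{-3}.
\end{equation}

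\subsection{The WKB series}

For a nonvanishing function $P$, the substitution $\xi=\int P\,dw$, $\tilde\psi=P^{1/2}\psi$ turns~\eqref{eqn:flat} into an equation of the same form. Its potential $\tilde q$ is given by
\begin{equation}\label{eqn:liouville}
\hbar^2\tilde q=\frac{\Phi(P)^2-P^2}{P^2},\qquad\Phi(P)=\Bigl(1+\hbar^2q+\hbar^2\Bigl(\frac{P''}{2P}-\frac{3P'^2}{4P^2}\Bigr)\Bigr)^{1/2}.
\end{equation}
The WKB form is $S_{\mathrm{odd}}\,dz=\hbar^{-1}\sigma\,dw$, where $\sigma=1+\sum_{k\geq1}\sigma_k\hbar^{2k}$ is the formal solution of $\sigma=\Phi(\sigma)$. In particular, $\sigma_1=q/2$.

\begin{lemma}\label{lem:series}
We have $|\sigma_k|\leq(Ck/d)^{2k}$. If $P=1+\sum_{1\leq k<K}\sigma_k\hbar^{2k}$ and $|\hbar|\leq cd/K$, then
\[
|P-1|\leq C|\hbar|^2/d^2,\qquad|\hbar^2\tilde q|\leq(CK|\hbar|/d)^{2K}.
\]
\end{lemma}

\begin{proof}
Fix a point and let $|\hbar|\leq cd/k$. Suppose $|f-1|\leq\frac12$ on a disk of radius at most $d/2$ about this point. By~\eqref{eqn:nehari} and Cauchy's estimate, $|\Phi(f)-1|\leq\frac12$ on the disk whose radius is smaller by $d/(4k)$. So the $k$th iterate $\Phi^k(1)$ is holomorphic and bounded for $|\hbar|\leq cd/k$. It agrees with $\sigma$ through order~$\hbar^{2k}$, and Cauchy's estimate in $\hbar$ bounds~$\sigma_k$.

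Summing these bounds gives the estimate for $P-1$, which holds on the whole disk of radius $d/2$. Hence $\hbar^2\tilde q$ is holomorphic and bounded for $|\hbar|\leq cd/K$. It vanishes to order $2K$ at $\hbar=0$, so the Schwarz lemma gives the last estimate.
\end{proof}

\subsection{Jost functions}\label{sec:jost}

Let $e$ be an arc or a boundary segment of the WKB triangulation, and let $w$ be a flat coordinate on a lift of its strip or half plane. Near a double pole the metric is a half-infinite cylinder. The trajectories climb it at a nonzero angle, because a saddle-free differential has no closed trajectories \cite[Lemma~3.1]{BS}. Near a pole of higher order, $d$ is comparable to~$|w|$. So $d$ grows linearly along each end of a trajectory, and $q=O(w^{-2})$ on a sector around that end, with constants depending on~$\phi$. This sector contains the ends of the parallel trajectories, including those in neighboring strips.

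For $\Re\hbar>0$, iteration along horizontal rays solves the equation
\[
u(w)=1+\frac\hbar2\int_{-\infty}^w\bigl(1-e^{-2(w-v)/\hbar}\bigr)q(v)u(v)\,dv.
\]
This gives a solution $\psi_+=ue^{w/\hbar}$ of~\eqref{eqn:flat}, holomorphic in~$\hbar$, with $u\to1$ and $u'\to0$ in the sector at the left end. Similarly there is a solution $\psi_-\sim e^{-w/\hbar}$ at the right end.

These solutions span the framing lines. At a pole of order at least three they are subdominant. At a double pole the local monodromy acts by a translation of~$w$, so they are eigenvectors, with the eigenvalue selected in \cite[Section~7.3]{A19}. At the isolated values of $\hbar$ where the two eigenvalues coincide, this rule extends the framing by continuity.

The \emph{Jost function} of $e$ is
\[
\Delta_e(\hbar)=\frac\hbar2\Wr(\psi_-,\psi_+)=1+\frac\hbar2\int_{-\infty}^\infty qu\,dw.
\]
It does not depend on the choice of~$w$. The iteration gives
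\begin{equation}\label{eqn:volterra}
|\Delta_e-1|\leq\exp\Bigl(|\hbar|\int|q|\,|dw|\Bigr)-1.
\end{equation}
The formal counterpart of $\log\Delta_e$ is the series $W_e=\sum_{k\geq1}\hbar^{2k-1}\int_{-\infty}^\infty\sigma_k\,dw$. If $e$ is a boundary segment, we can move the trajectory to infinity in its half plane, and so $\Delta_e=1$ and $W_e=0$.

\subsection{Cross ratios}

The next lemma restates \cite[Section~7.2]{A19} and \cite[Lemma~7.1]{IN}. We label the sides of a quadrilateral by their vertices.

\begin{lemma}\label{lem:crossratio}
For every arc~$j$,
\[
Y_j=e^{-Z_j/\hbar}\frac{\Delta_{12}\Delta_{34}}{\Delta_{23}\Delta_{14}},\qquad V_j=-\frac{Z_j}\hbar+W_{12}+W_{34}-W_{23}-W_{14}.
\]
\end{lemma}

\begin{proof}
Center $w$ at the zero on the lower boundary of the strip, and continue it counterclockwise. The rays $\arg w=0,\pi,2\pi$ lead to the vertices $3,1,2$. Normalize the framing solutions on these rays by $\psi_3\sim e^{-w/\hbar}$, $\psi_1\sim e^{w/\hbar}$, $\psi_2\sim e^{-w/\hbar}$. By~\eqref{eqn:turn}, $\psi_3\sim ie^{w/\hbar}$ on $\arg w=3\pi$. This gives the first of the identities
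\[
\frac{\Wr(\psi_1,\psi_2)}{\Wr(\psi_2,\psi_3)}=i\frac{\Delta_{12}}{\Delta_{23}},\qquad\frac{\Wr(\psi_3,\psi_4)}{\Wr(\psi_4,\psi_1)}=ie^{-Z_j/\hbar}\frac{\Delta_{34}}{\Delta_{14}}.
\]
The second is the same computation in the coordinate $Z_j/2-w$. Their product is~$-Y_j$. The formula for $V_j$ follows by pushing its contour out to the four sides, which is allowed because each $\sigma_k\,dw$ with $k\geq1$ is integrable at the poles.
\end{proof}

Thus all the coordinates are well defined at $\hbar$ if no Jost function vanishes there. For $n\geq2$ the converse also holds, since each arc is then a side of the quadrilateral of another arc.

\section{Estimates along a trajectory}\label{sec:trajectory}

Fix an arc $j$ and identify a lift of its strip with $\{|\Im w|<H/2\}$, where $H=\frac12\Im Z_j$. The real axis is a complete geodesic of~$\mathcal U$, which we call the \emph{midline}. We look for a number $J\geq1$ such that
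\begin{equation}\label{eqn:J}
\Bigl|\int_{x_1}^{x_2}q\,dx\Bigr|\leq\frac JH\quad\text{for all $x_1,x_2\in\mathbb R$},\qquad\int_{\mathbb R}d^{-4}\,dx\leq\frac J{H^3}.
\end{equation}

\subsection{Delaunay edges}

Let $n_0$ be the number of zeros of~$\phi$. They correspond to the triangles of the WKB triangulation, so $n_0\leq n+1$. Consider an open ball in $\mathcal U$ that contains no zero. A chord joining two consecutive zeros on its boundary circle is called a \emph{Delaunay edge}.

\begin{lemma}\label{lem:delaunay}
We have $\sum_\gamma|\gamma|^{-1}\leq7n/H$, where $\gamma$ runs over the Delaunay edges that cross the midline and $|\gamma|$ denotes length.
\end{lemma}

\begin{proof}
Two Delaunay edges cannot cross. To see this, develop the two disks into the plane from a crossing point. The endpoints of each chord lie outside the other open disk. So the difference of the powers of a point with respect to the two circles, which is an affine function, is nonnegative on one chord and nonpositive on the other. It must then vanish identically, and the disks coincide. But chords joining consecutive zeros on one circle do not cross.

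The Delaunay edges therefore project to saddle connections on $S$ with disjoint interiors. They are essential and pairwise nonhomotopic, since geodesics in $\mathcal U$ are unique. If $S$ has genus $g$ and $\phi$ has $n_\infty$ poles, Euler's formula bounds their number by $6g-6+3(n_0+n_\infty)$. We also have $n=6g-6+\sum(m_p+1)$, where the $m_p\geq2$ are the orders of the poles. So the number is at most $n+3n_0\leq7n$.

Finally, the strip embeds in~$S$, so a saddle connection of length $|\gamma|$ traverses it at most $|\gamma|/H$ times. Hence at most $|\gamma|/H$ of its lifts cross the midline, and together they contribute at most $1/H$ to the sum.
\end{proof}

\subsection{The integral of the potential}

\begin{proposition}\label{prop:integral}
The inequalities~\eqref{eqn:J} hold with $J=Cn$. If $\phi$ is polynomial, they also hold with $J=CHn/(h\log(n+1))$.
\end{proposition}

\begin{proof}
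Each point of $S^*$ is joined to a nearest zero by a straight segment, so the set $\{d\leq r\}$ in $S^*$ has area at most $\frac32\pi n_0r^2$. The band $|\Im w|\leq H/4$ embeds in~$S^*$, and on it $H/4\leq d(w)\leq\frac32d(\Re w)$. Therefore
\[
H\int_{\mathbb R}d^{-4}\,dx\leq C\iint_{\{d\geq H/4\}}d^{-4}\,|\phi|\leq\frac{Cn}{H^2},
\]
which is the second inequality.

For the first, we move the contour toward the side where there is more room. Follow the vertical trajectory through each point of the midline, in both directions, until it meets a zero. This extends the flat chart to the complement of two closed sets $F_+$ and~$F_-$ in $\mathbb C$. They are unions of vertical rays in the upper and lower half planes, pointing away from the real axis. Put
\[
d_\pm(x)=\dist(x,F_\pm),\qquad\rho=d_++d_-,\qquad y=\tfrac12(d_+-d_-).
\]
Then $d_\pm\geq H/2$, and $y$ is $1$-Lipschitz. Suppose $0\leq t\leq y(x)$. The point $x+it$ is at distance at least $d_+-t\geq d_-+t$ from~$F_+$ and at least $(d_-^2+t^2)^{1/2}$ from~$F_-$. So $|q(x+it)|\leq6(d_-+t)^{-2}$ by~\eqref{eqn:nehari}, and at $t=y(x)$ this bound equals $24\rho^{-2}$. The case $y(x)\leq0$ is symmetric. Replacing $[x_1,x_2]$ by the graph of $y$ and two vertical segments, we obtain
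\[
\Bigl|\int_{x_1}^{x_2}q\,dx\Bigr|\leq\frac CH+C\int_{\mathbb R}\rho^{-2}\,dx.
\]

Fix~$x$. There is a path of length $\rho(x)$ through $x$ joining zeros on opposite sides of the midline. By connectedness, some point $o$ of this path has nearest zeros on both sides. The circle of radius $d(o)\leq\rho(x)$ about $o$ then has a chord $\gamma$ which is a Delaunay edge and crosses the midline, say at~$x_\gamma$. Both $|\gamma|$ and $|x-x_\gamma|$ are at most $2\rho(x)$. By Lemma~\ref{lem:delaunay},
\[
\int_{\mathbb R}\rho^{-2}\,dx\leq16\sum_\gamma\int_{\mathbb R}\frac{dx}{(|\gamma|+|x-x_\gamma|)^2}=32\sum_\gamma\frac1{|\gamma|}\leq\frac{Cn}H.
\]

Now let $\phi$ be polynomial, so that $\mathcal U=S^*$ contains $n+1$ zeros. The dual graph of the triangulation is a tree of valence at most three. So at most $2^{k+1}$ zeros are separated from our strip by exactly $k$ other strips. Such a zero $a$ lies at distance $s_a\geq(2k+1)h/4$ from the midline. By~\eqref{eqn:cat0},
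\[
\int_{\mathbb R}d^{-2}\,dx\leq\sum_a\frac\pi{s_a}\leq\frac{Cn}{h\log(n+1)},
\]
since only $O(\sqrt n)$ zeros have $2^k<\sqrt{n+1}$. Both inequalities now follow from~\eqref{eqn:nehari} and $d\geq H/2$.
\end{proof}

\subsection{Expansion of the Jost function}

\begin{proposition}\label{prop:expansion}
Suppose~\eqref{eqn:J} holds. Then $\Delta_j$ has no zero in $\mathbb H(cH/\sqrt J)$. On this half disk, for all $K\geq1$,
\[
\Bigl|\log\Delta_j-\sum_{1\leq k<K}\hbar^{2k-1}\int_{\mathbb R}\sigma_k\,dx\Bigr|\leq J\Bigl(\frac{CK|\hbar|}H\Bigr)^{2K-1}.
\]
\end{proposition}

\begin{proof}
Rescale so that $H=1$, and work in the band $|\Im w|\leq\frac14$, where $d(w)\geq\frac12d(\Re w)\geq\frac14$. There
\begin{equation}\label{eqn:terms}
\Bigl|\int_{-\infty}^w\sigma_k\,dw\Bigr|\leq J(Ck)^{2k}.
\end{equation}
For $k=1$ this follows from the first inequality in~\eqref{eqn:J}. For $k\geq2$ it follows from the second and Lemma~\ref{lem:series}.

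Suppose first that $K\geq2$ and that $K|\hbar|$ is below a small absolute constant. Take $P$ as in Lemma~\ref{lem:series}, and put $\xi=w+\int_{-\infty}^w(P-1)\,dw$. Then $\xi-w=O(J|\hbar|^2)$ and $\xi'=1+O(|\hbar|^2)$. Since $J|\hbar|^2$ is small, the curve $\Im\xi=0$ is a graph of slope at most one which stays in the band. Along it, Lemma~\ref{lem:series} and~\eqref{eqn:J} give
\[
|\hbar|\int|\tilde q|\,|d\xi|\leq J(CK|\hbar|)^{2K-1}.
\]
The right hand side is $O(J|\hbar|^3)$, hence small.

Let $\tilde\Delta$ be the Jost function of $\tilde q$ on the real $\xi$-axis. The substitution preserves Wronskians, and $P\to1$ at both ends. Comparing the normalizations of the solutions gives
\[
\Delta_j=\tilde\Delta\exp\Bigl(\frac1\hbar\int_{\mathbb R}(P-1)\,dx\Bigr).
\]
The estimate follows from~\eqref{eqn:volterra} applied to~$\tilde q$, for the branch of $\log\Delta_j$ that tends to zero with~$\hbar$.

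In particular, the case $K=2$ holds on the whole half disk, so $\Delta_j\neq0$ there. If $K=1$, or if $K|\hbar|$ exceeds the small constant above, the estimate follows from the case $K=2$ and~\eqref{eqn:terms} by the triangle inequality, after increasing~$C$.
\end{proof}

\section{Connection formulas}\label{sec:connection}

In this section we assume that $\ell\geq1$, that $|\hbar|\leq c$, and that $\vartheta=\arg\hbar$ lies in $[0,\pi/2)$.

\subsection{Progressive paths}

For a solution $\psi$ of~\eqref{eqn:flat}, put $A=\frac12(\psi+\hbar\psi')$, $B=\frac12(\psi-\hbar\psi')$, and $r=B/A$. With $\omega=(\hbar^{-1}+\frac12\hbar q)\,dw$, we have
\begin{equation}\label{eqn:riccati}
r'=-\frac2\hbar r-\frac{\hbar q}2(1+r)^2,\qquad d\log A=\omega+\frac{\hbar q}2r\,dw.
\end{equation}
Replacing $w$ by $-w$ exchanges $A$ and~$B$. We call a path \emph{progressive} if $\Re(w/\hbar)$ is nondecreasing along it, $d\geq\frac1{20}$ on it, and $\int d^{-2}|dw|=O(1)$.

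\begin{lemma}\label{lem:progressive}
If $r=O(|\hbar|^2)$ at the start of a progressive path, then this holds along the whole path, and $A$ is multiplied by $\exp(\int\omega+O(|\hbar|^3))$. For two such solutions, $r_1-r_2$ is multiplied by $\exp(-\frac2\hbar\int dw+O(|\hbar|))$. The corresponding statements hold for $1/r$ and $B$ when the path is traversed backwards.
\end{lemma}

\begin{proof}
The function $u=r+\hbar^2q/4$ satisfies
\[
u'=-\frac2\hbar u-\frac{\hbar q}2(2r+r^2)+\frac{\hbar^2}4q'.
\]
The first term does not increase~$|u|$. So Gr\"onwall's inequality and~\eqref{eqn:nehari} give $r=O(|\hbar|^2)$. The other claims follow by integrating~\eqref{eqn:riccati} and the linear equation it implies for $r_1-r_2$.
\end{proof}

Let $p$ be a point with $d(p)\geq\frac18$, and put $p^\pm=p\pm e^{i\vartheta}/100$. We call a solution \emph{forward at $p$} if $r(p^-)=O(|\hbar|^2)$, and \emph{backward at $p$} if $1/r(p^+)=O(|\hbar|^2)$. The \emph{standard basis} at $p$ consists of the solution with $r(p^-)=0$ and $A(p)=1$, followed by the solution with $r(p^+)=\infty$ and $B(p)=1$.

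By Lemma~\ref{lem:progressive}, any forward solution with $A(p)=1$ and any backward solution with $B(p)=1$ form a basis that differs from the standard one by a matrix
\[
E=\mathrm{Id}+O\bigl(e^{-1/(50|\hbar|)}\bigr).
\]
From now on $E$ denotes any such matrix, not necessarily the same at each occurrence.

\subsection{Transfer matrices}

For a horizontal segment from $p$ to~$p'$, oriented to the right, the \emph{transfer matrix} takes the coordinates of a solution in the standard basis at $p$ to its coordinates in the standard basis at~$p'$. We write
\[
D=\diag\Bigl(e^{\int_p^{p'}\omega+O(|\hbar|^2)},\,e^{-\int_p^{p'}\omega+O(|\hbar|^2)}\Bigr),\quad N_-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad N_+(t)=\begin{pmatrix}1&-t\\0&1\end{pmatrix}.
\]

\begin{lemma}\label{lem:transfer}\mbox{}
\begin{enumerate}
\item A segment of length at most one on which $d\geq\frac18$ has transfer matrix $EDE$.
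\item Suppose the segment has length~$\frac14$, and a zero lies at distance $0<s\leq\frac18$ vertically below or above its midpoint. Then the transfer matrix is $EN_-(t)DE$ or $EDN_+(t)E$, respectively, where
\begin{equation}\label{eqn:t}
t=-i\exp\Bigl(-\frac2\hbar\Bigl(\frac18+is\Bigr)+O(|\hbar|)\Bigr).
\end{equation}
\end{enumerate}
In both cases $\int_p^{p'}q\,dw=O(1)$.
\end{lemma}

\begin{proof}
For part~1, apply Lemma~\ref{lem:progressive} to the segment and to its translates by $\pm e^{i\vartheta}/100$. The first standard solution at $p$ is forward at~$p'$, the second standard solution at $p'$ is backward at~$p$, and they change by the factors in~$D$.

For part~2, suppose the zero is below, and center $w$ there. The unit ball about the zero is a cone of angle~$3\pi$. We have $p=-\frac18+is$ and $p'=\frac18+is$, with arguments in $(0,\pi)$. Replacing the segment by an arc of the circle $|w|=|p|$ shows that $\int q\,dw=O(1)$.

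For $m=-1,0,1$, let $\psi_m$ be a solution such that, at the point $\frac14e^{i(\vartheta+m\pi)}$, we have $r=\infty$ if $m=0$ and $r=0$ otherwise. Consider the region
\[
\tfrac1{10}\leq|w|\leq\tfrac14,\qquad|\arg w-\vartheta-m\pi|\leq\tfrac{4\pi}3.
\]
Each of its points can be reached from the initial point by a path that is progressive for $m=\pm1$, and the reverse of a progressive path for $m=0$. If the angle to be covered is at most~$\pi$, use a radial segment and a circular arc. Otherwise use a radial segment, a half circle of radius $|\Re(we^{-i\vartheta})|\geq\frac1{20}$, and a segment on which $\Re(w/\hbar)$ is constant. By Lemma~\ref{lem:progressive}, we can normalize so that on the respective regions
\[
\psi_0=e^{-w/\hbar}(1+O(|\hbar|)),\qquad\psi_{\pm1}=e^{w/\hbar}(1+O(|\hbar|)),
\]
with the corresponding formulas for the derivatives. Moreover, $\psi_1$ is forward at~$p$, $\psi_{-1}$ is forward at~$p'$, and $\psi_0$ is backward at both points.

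We evaluate $\Wr(\psi_0,\psi_{\pm1})$ on $\arg w=\vartheta\pm\pi/2$. We evaluate $\Wr(\psi_1,\psi_{-1})$ on $\arg w=\vartheta+3\pi/2$, where $\psi_{-1}=ie^{-w/\hbar}(1+O(|\hbar|))$ by~\eqref{eqn:turn}. Up to factors $1+O(|\hbar|)$, the values are $2/\hbar$ and $-2i/\hbar$. Hence
\[
\psi_1=(1+O(|\hbar|))\,\psi_{-1}-(i+O(|\hbar|))\,\psi_0.
\]
So the matrix relating the normalized bases $(\psi_1,\psi_0)$ at $p$ and $(\psi_{-1},\psi_0)$ at $p'$ is lower triangular, and the ratio of the entries in its first column is~\eqref{eqn:t}. Its lower right entry is that of~$D$, as we see by integrating $d\log B$ for $\psi_0$ along the arc. Its determinant is $1+O(|\hbar|^4)$ because Wronskians are constant. It therefore has the form $N_-(t)D$.

If the zero is above, apply this result in the coordinate $-w$, invert the matrix, and exchange the two basis vectors.
\end{proof}

\subsection{A product formula}\label{sec:product}

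Fix an arc $j$, and call a zero \emph{near} if its distance from the midline is less than~$\frac18$. There are finitely many near zeros. Each is joined to the midline by a vertical segment, and the feet of these segments are at least $\frac34$ apart.

Choose a finite interval of the midline that extends at least $\frac12$ beyond all the feet, and outside which $\int d^{-2}dx=O(1)$. Divide it into segments of length $\frac14$ centered at the feet, and segments of length between $\frac14$ and~$1$. On the latter we have $d\geq\frac18$ by~\eqref{eqn:cat0}.

Let $p_0$ and $p_1$ be the ends of the interval. By Lemma~\ref{lem:progressive}, applied to rays, $\psi_+$ is forward at~$p_0$ with $A(p_0)=e^{p_0/\hbar+O(|\hbar|)}$. Similarly, $\psi_-$ is backward at~$p_1$ with $B(p_1)=e^{-p_1/\hbar+O(|\hbar|)}$. Since $\Delta_j=A_+B_--B_+A_-$, we obtain
\begin{equation}\label{eqn:product}
\Delta_j=e^{(p_0-p_1)/\hbar+O(|\hbar|)}M_{11}.
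\end{equation}
Here $M$ is a product of matrices as in Lemma~\ref{lem:transfer}, one for each segment, and the leftmost segment acts first.

\begin{proposition}\label{prop:damped}
There is an absolute constant $C_0$ with the following property. If $\ell\geq1$ and $\hbar\in\mathbb C^*$ satisfies
\[
\Re(1/\hbar)\geq C_0|\hbar|,\qquad h\geq|\hbar|\log4+C_0|\hbar|^2,
\]
then $\Delta_j(\hbar)\neq0$ for every arc~$j$.
\end{proposition}

\begin{proof}
The first hypothesis forces $|\hbar|^2\leq1/C_0$. Passing to the complex conjugate surface if necessary, we may assume $\Im\hbar\geq0$. So~\eqref{eqn:product} applies.

A near zero at distance $s$ has $|t|\leq(1+C|\hbar|)e^{-2s/|\hbar|}$, because $\frac18\cos\vartheta+s\sin\vartheta\geq s$. The vertical segment from the midline to this zero crosses half of our strip and then $k\geq0$ further strips, so $2s\geq(k+\frac12)h$. The sequence of strips determines the zero, and each boundary line of a strip borders at most two other regions. So on each side there are at most $2^k$ near zeros with a given~$k$. Put $x=e^{-h/|\hbar|}\leq\frac14e^{-C_0|\hbar|}$. If $C_0$ is large, the sum over the near zeros on either side satisfies
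\begin{equation}\label{eqn:sum}
\sum|t|\leq(1+C|\hbar|)\frac{\sqrt x}{1-2x}\leq1-|\hbar|.
\end{equation}

Regroup $M$ as a product of matrices $N_\pm(t)$ and $EDE$, and let them act on the slope $u$ of the vector $(1,u)^T$. Each $D$ multiplies $u$ by a number of modulus at most $\exp(-\frac12\Re(1/\hbar)+C|\hbar|)\leq1-|\hbar|$. The matrices $E$ are exponentially close to the identity. Hence $EDE$ maps the disk $|u|\leq\varrho$ into itself whenever $|\hbar|\leq\varrho\leq1/|\hbar|$.

Start from $u=0$. Let $T_\pm$ be the sum of $|t|$ over the factors $N_\pm(t)$ applied so far. We claim that at every stage
\[
|u|\leq\frac{|\hbar|+T_-}{1-T_+}.
\]
By~\eqref{eqn:sum}, this radius lies between $|\hbar|$ and $1/|\hbar|$, so the factors $EDE$ preserve the inequality. So does $N_-(t)$, which acts by $u\mapsto u+t$. So does $N_+(t)$, which acts by $u\mapsto u/(1-tu)$, because $|\hbar|+T_-\leq1$. Thus $u$ stays finite, and $M_{11}\neq0$.
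\end{proof}

\section{Differentials with prescribed zeros}\label{sec:combs}

\subsection{Combs}

Let $\Gamma\subset\mathbb C$ be a finite set of points with distinct real parts, each labeled \emph{lower} or \emph{upper}. Cut the $w$-plane vertically downward from each lower point and upward from each upper point. Insert a half plane into each cut, gluing the two halves of its boundary to the two banks. We call the resulting flat surface a \emph{comb}.

A comb is assembled from finitely many vertical strips and half planes. By the gluing construction of \cite[Section~4]{BS}, applied to~$-dw^{\otimes2}$, it is the complement of the poles of a complete GMN differential. This differential is polynomial, and its zeros are the points of~$\Gamma$. We also allow $\Gamma$ to consist of finitely many orbits of a translation $\tau$ with $\Re\tau\neq0$. The comb is then the universal cover $\mathcal U$ for a differential with $S^*=\mathbb C^*$.

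A straight line that enters an inserted half plane never leaves it. So the saddle connections are the segments between points of $\Gamma$ that meet no cut. In particular, every $Z_j$ is twice a difference of two points of~$\Gamma$.

For $1\leq m<2^k$, let $\kappa(m)$ be $k-1$ minus the exponent of $2$ in~$m$. Each value $\kappa\in\{0,\dots,k-1\}$ is taken $2^\kappa$ times. Between any two integers with the same value of~$\kappa$ lies one with a smaller value.

\subsection{The constant $\log4$}

\begin{proposition}\label{prop:tree}
Let $0<s<\log4$. There is a sequence of saddle-free polynomial differentials of fixed degree, with $\ell\geq1$ and with bounded periods~$Z_j$, such that $h\to0$ and $\varepsilon(\phi)\leq(1+o(1))h/s$.
\end{proposition}

\begin{proof}
Put $x=e^{-s}>\frac14$, and fix $k\geq2$ so large that $x\bigl(\sum_{\kappa<k}(2x)^\kappa\bigr)^2>1$. Let $\beta\to\infty$ through odd multiples of $\pi/2$, and put $h=s/\beta$. Take the lower and upper points
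\[
a_m=-2m-\tfrac{ih}4(1+2\kappa(m)),\qquad b_m=2m+1+\tfrac{ih}4(1+2\kappa(m)),\qquad1\leq m<2^k.
\]
Any two points at the same height are separated by a cut, so the comb is saddle-free. Each $\Im Z_j$ is a positive multiple of~$h$. The real axis is the midline of an arc $j$ with $\Im Z_j=h$.

Write $1/\hbar=\zeta-i\beta$, with $\zeta$ in a compact subset of the right half plane. In~\eqref{eqn:product}, the number of factors is bounded, the factors $D$ and their inverses are bounded, and every $N_-$ acts before every~$N_+$. Multiplying out and using~\eqref{eqn:t}, we get
\[
\Delta_j=1+\sum_{m,m'}e^{-2(b_{m'}-a_m)/\hbar}+o(1).
\]
The real part of $b_{m'}-a_m$ is an odd integer. So $\Delta_j$ converges, locally uniformly in~$\zeta$, to
\[
1-\sum_{m,m'}x^{1+\kappa(m)+\kappa(m')}e^{-2\zeta(2m+2m'+1)}.
\]
This function is negative at $\zeta=0$ and tends to $1$ as $\zeta\to+\infty$, so it has a positive zero. By Hurwitz's theorem, $\Delta_j$ has a zero with $\Re\hbar>0$ and $|\hbar|\sim1/\beta=h/s$.
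\end{proof}

\subsection{Amplification by pairs of zeros}

In the next examples, a wave travels back and forth between two zeros near the midline. Each round trip loses a factor $e^{-h/|\hbar|}$. We compensate for the loss by placing many pairs of zeros along the way, each of which amplifies the wave slightly.

\begin{lemma}\label{lem:pair}
There is an absolute constant $R$ with the following property. Suppose $\Gamma$ contains the lower point $w_0-\eta$ and the upper point $w_0+\eta$, where $\Re\eta=1$, $1\leq\Im\eta\leq1.01$, and $|\Im w_0|\leq0.01$. Suppose the real parts of all other points differ from $x_0=\Re w_0$ by at least $R-2$. Then
\[
\Im\int_{x_0-R/2}^{x_0+R/2}q\,dx\geq\frac1{20}.
\]
\end{lemma}

\begin{proof}
The comb of these two points alone is given by $(v^2+\mu)dv^{\otimes2}$, with period $\pi i\mu=4\eta$. Its potential $q_0$ satisfies
\[
\int_{\mathbb R}q_0\,dx=\int_{-\infty}^\infty\Bigl(\frac1{2(v^2+\mu)^{3/2}}-\frac{5v^2}{4(v^2+\mu)^{5/2}}\Bigr)dv=\frac1{6\mu}=\frac{\pi i}{24\eta}.
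\]
The imaginary part of this number exceeds~$\frac1{16}$.

The balls of radius $R/2$ about $w_0$ in the two combs coincide. So the uniformizing coordinate $z$ of the larger comb is a univalent function of $v$ on a disk $|v|<c\sqrt R$, and $\{z,v\}=O(1/R)$ on the disk of half this radius. By the chain rule for Schwarzians,
\[
q-q_0=-\frac{\{z,v\}}{2(v^2+\mu)}=O\Bigl(\frac1{R(1+|x-x_0|)}\Bigr)\qquad\text{for $|x-x_0|\leq cR$.}
\]
The remaining parts of the two integrals are $O(1/R)$ by~\eqref{eqn:nehari}. So the integrals differ by $O(R^{-1}\log R)$, and we take $R$ large.
\end{proof}

Fix such an~$R$. For a large integer $k$, put
\[
h=\frac1{100k},\qquad L=2^kR,\qquad\eta_m=1+i+\frac{ih}4(1+2\kappa(m))\quad(1\leq m<2^k).
\]
Take the lower points $a=-ih/4$ and $mR-\eta_m$, and the upper points $b=\lambda+ih/4$ and $mR+\eta_m$. We consider two cases.
\begin{enumerate}
\item In the \emph{polynomial case}, $\lambda=L$, and $\Gamma$ consists of these points. There are $2^{k+1}-1$ arcs.
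\item In the \emph{annular case}, $\lambda=kL+2$, and $\Gamma$ consists of the orbits of these points under translation by $\tau=L-ih$. There are $2^{k+1}$ arcs.
\end{enumerate}

\begin{proposition}\label{prop:amplify}
For large $k$, both differentials are saddle-free, with $h(\phi)=h$ and $\ell\geq1$, and they satisfy $\varepsilon(\phi)\leq C\sqrt{h/\lambda}$.
\end{proposition}

\begin{proof}
Within one period, two points at the same height are separated by a cut. In the annular case, the cuts from the translates of $a$ and $b$ block every horizontal segment from a point $mR\pm\eta_m$ to another period. These translates themselves have distinct heights. So both differentials are saddle-free. All heights are odd multiples of $h/4$, so each $\Im Z_j$ is a positive multiple of~$h$. The points of $\Gamma$ are at least one unit apart.

Let $j$ be the arc whose midline contains the real interval $[0,\lambda]$. Its strip has $a$ and $b$ on its boundary, so $Z_j=2\lambda+ih$. In the polynomial case, $a$ and $b$ are the only near zeros. In the annular case, the midline runs along the real axis from $-L$ to $\lambda+L$ and then escapes into inserted half planes. The near zeros below it are $b+\tau$ and the $a+\nu\tau$ with $0\leq\nu\leq k+1$. Those above it are $a-\tau$ and the $b-\nu\tau$ with $0\leq\nu\leq k+1$. So in both cases:
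\begin{itemize}
\item $a$ is the leftmost near zero below the midline, and $b$ is the rightmost above it;
\item the $O(k)$ other near zeros are at distance at least $3h/4$ from the midline.
\end{itemize}

We use the subdivision of Section~\ref{sec:product}, on an interval of length $O(\lambda)$. Each period contains $2^k-1$ intervals to which Lemma~\ref{lem:pair} applies, and a remainder of bounded length. Hence, for any two subdivision points $x<x'$,
\begin{equation}\label{eqn:gain}
\Im\int_x^{x'}q\,dx\geq c(x'-x)-C,\qquad\Bigl|\int_x^{x'}q\,dx\Bigr|\leq C(x'-x).
\end{equation}
Let $I$ be the integral of $q$ from $\frac18$ to $\lambda-\frac18$, and define $\beta>0$ by
\[
\Im I/\beta=h\beta+1.
\]
Then $\beta\asymp\sqrt{\lambda/h}$, and $h\beta$ grows exponentially with~$k$. Put $1/\hbar=\zeta/(2\lambda)-i\beta$, where $\frac12\leq\Re\zeta\leq\frac32$ and $|\Im\zeta|\leq4$. Then $\hbar=i/\beta+O(1/(\lambda\beta^2))$. The errors $O(|\hbar|^2)$ in the factors $D$ add up to $O(\lambda/\beta^2)=O(h)$, which tends to zero.

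The factors $D$ between $x$ and $x'$ together multiply the slope by a number of modulus
\[
\exp\Bigl(\frac1\beta\,\Im\int_x^{x'}q\,dx+O(1)\Bigr).
\]
By~\eqref{eqn:gain}, this lies between $c$ and $e^{Ch\beta}$. Move all the factors $D$ to the left of the product~$M$, conjugating the other factors as they pass. Then conjugate all of those by one diagonal matrix, chosen so that the factor of $a$ becomes $N_-(1)$. This last step does not change the upper left entry of their product. The factors are now as follows.

By~\eqref{eqn:t}, the factor of $b$ is $N_+(-X)$, where
\[
X=\exp\bigl(-Z_j/\hbar-\hbar I+o(1)\bigr)=\exp\bigl(1-\zeta+i\chi+o(1)\bigr)
\]
and $\chi$ is a real number independent of~$\zeta$. Every other near zero has $|t|$ smaller than that of $a$ and $b$ by a factor $O(e^{-h\beta})$. Because of its position and the lower bound~$c$ above, conjugation loses at most a constant relative to the factor of $a$ or $b$ on the same side. So its factor is $\mathrm{Id}+O(e^{-h\beta})$. Finally, each of the $O(\lambda)$ factors $E$ becomes $\mathrm{Id}+O(e^{Ch\beta-\beta/50})$.

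These errors add up to $o(1)$ as $k\to\infty$. So~\eqref{eqn:product} gives
\[
\exp\Bigl(-\frac\hbar2\int_{p_0}^{p_1}q\,dx\Bigr)\Delta_j=1+e^{1-\zeta+i\chi}+o(1),
\]
uniformly in~$\zeta$. The left hand side is holomorphic in~$\zeta$. The main term on the right has a zero with $\Re\zeta=1$ and $|\Im\zeta|\leq\pi$. By Rouch\'e's theorem, $\Delta_j$ has a zero with $\Re\hbar>0$ and $|\hbar|\sim1/\beta$.
\end{proof}

\section{The optimal radius}\label{sec:proofs}

\subsection{The main theorem}

We use Nevanlinna's theorem in the form given by Sokal~\cite{Sokal}. Suppose $f$ is holomorphic on the disk $\Re(1/\hbar)>1/\varepsilon$ and satisfies $|f-\sum_{k<K}f_k\hbar^k|\leq C_1^{K+1}K!\,|\hbar|^K$ there, for some $C_1$ and all~$K$. Then the series is Borel summable, and its Laplace integral converges to $f$ on that disk.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every strip has height $H\geq h/2$. By Propositions~\ref{prop:integral} and~\ref{prop:expansion}, no Jost function vanishes on $\mathbb H(ch/\sqrt n)$. So the coordinates are well defined and holomorphic there. Adding the expansions of the four Jost functions in Lemma~\ref{lem:crossratio} gives~\eqref{eqn:gevrey}.

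The half disk $\mathbb H(\varepsilon)$ contains the disk $\Re(1/\hbar)>1/\varepsilon$. By Nevanlinna's theorem, $\log Y_j+Z_j/\hbar$ is the Borel sum of $V_j+Z_j/\hbar$. Borel summation commutes with exponentiation \cite[Proposition~2.11]{IN}, so $Y_j$ is the Borel sum of~$e^{V_j}$.

For polynomial $\phi$, put $n'=n/\log(n+1)$ and take $J=CHn'/h$. Then $H/\sqrt J\geq ch/\sqrt{n'}$ and $JH^{1-2K}\leq Cn'(h/2)^{1-2K}$, so the same argument applies.
\end{proof}

\subsection{The boundary of a chamber}

\begin{proof}[Proof of Theorem~\ref{thm:log4}]
Rescale so that $\ell=1$, and take $C=3C_0$, with $C_0$ as in Proposition~\ref{prop:damped}. The hypothesis implies $C\varepsilon^2\leq1$. Let $\hbar\in\mathbb H(\varepsilon)$. By symmetry we may assume $\Im\hbar\geq0$. Put $\theta=2C_0|\hbar|^2<\pi/4$, and consider the pairs
\[
(e^{-2i\theta'}\phi,\ e^{-i\theta'}\hbar),\qquad0\leq\theta'\leq\theta,
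\]
all of which define the same equation~\eqref{eqn:schrodinger}. Since $|Z_j|\geq2$, we have
\[
\Im(e^{-i\theta'}Z_j)\geq\Im Z_j-\theta|Z_j|\geq|\hbar|\log4+C_0|\hbar|^2.
\]

Twice the integral of $\sqrt\phi$ along any saddle connection is, up to sign, the sum of the $Z_j$ over the strips it crosses. So no saddle connection becomes horizontal during the rotation. The WKB triangulation therefore stays the same, and its periods are $e^{-i\theta'}Z_j$ \cite[Sections~4--5]{BS}. The framing lines also stay the same. Indeed, $\Re(e^{i\theta'}/\hbar)>0$ throughout, and the asymptotics of $\psi_\pm$ hold in sectors around the trajectories, so these lines are locally constant in~$\theta'$.

At $\theta'=\theta$ we have $\Re(e^{i\theta}/\hbar)\geq|\hbar|^{-1}\sin\theta\geq C_0|\hbar|$. Proposition~\ref{prop:damped} now shows that the coordinates are well defined at~$\hbar$. They are thus holomorphic on $\mathbb H(\varepsilon)$, and by Theorem~\ref{thm:main} they continue the Borel sums.
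\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The lower bounds are Theorem~\ref{thm:main}. For the upper bounds, take the largest $k$ with $2^{k+1}\leq n$. Proposition~\ref{prop:amplify} gives $\varepsilon(\phi)/h\leq C/\sqrt{h\lambda}$. In the annular case $h\lambda\asymp n$, and in the polynomial case $h\lambda\asymp n/\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log4optimal}]
Suppose $\log4$ is replaced by $s_0<\log4$. Choose positive numbers $s_1$ and $s$ with $s_0<s_1<s<\log4$. For the differentials of Proposition~\ref{prop:tree}, the radius $\varepsilon=h/s_1$ eventually satisfies the modified hypothesis, whatever the value of~$C$. But it eventually exceeds $\varepsilon(\phi)$.

For the second statement, use the polynomial case of Proposition~\ref{prop:amplify}, and put $\varepsilon=2\varepsilon(\phi)$. As $k\to\infty$ we have $\varepsilon/h\to0$. Also $|Z_j|\leq3L$, so $\varepsilon^2|Z_j|/\ell^2\leq C_2h$ for an absolute constant~$C_2$. If $C$ is replaced by $1/(2C_2)$, the hypothesis therefore holds for large~$k$, with any fixed number in place of $\log4$. But $\varepsilon>\varepsilon(\phi)$.
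\end{proof}

\begin{remark}\label{rem:poles}
In the examples above, we can arrange that some $Y_j$ has a zero or a pole. Add at most one lower point and one upper point (or their orbits), at a large fixed distance from the real axis. This changes none of the estimates, and it lets us assume that each boundary component has an odd number of marked points.

Let $m_e$ be the order of vanishing of $\Delta_e$ at the value of $\hbar$ we found. Suppose every $Y_j$ extends there with a finite nonzero value. Then $m_{12}+m_{34}=m_{23}+m_{14}$ in every quadrilateral, by Lemma~\ref{lem:crossratio}. So the number $f(1)=\frac12(m_{12}+m_{13}-m_{23})$ depends only on the marked point $1$ and not on the triangle $123$, and each $m_e$ is the sum of the values of $f$ at the ends of~$e$. Boundary segments have $m_e=0$, so $f$ alternates in sign around each boundary component. By parity $f=0$, contradicting the vanishing of a Jost function.
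\end{remark}

\end{document}
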